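\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
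\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Tb}{\overline T}
\newcommand{\Lb}{\overline\Lambda}
\newcommand{\Lw}{\Lambda_\varpi}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ta}{\mathrm{Ta}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\HT}{\mathrm T}
\newcommand{\HU}{\mathrm U}
\newcommand{\LB}{L_p^{\mathrm{BDP}}}

\title[BDP Iwasawa invariants in arbitrary discriminant]{Iwasawa invariants of BDP Selmer groups and BDP $p$-adic $L$-functions on Shimura curves of arbitrary discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

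\begin{abstract}
Let $p$ be an odd prime that splits in an imaginary quadratic field $K$, and let $f$ be a weight two newform of level prime to $p$ satisfying the generalized Heegner hypothesis. With no further assumption, we compute the $\mu$-invariants of the BDP Selmer group and of the BDP $p$-adic $L$-function of $f$. The first is determined by local torsion at the inert primes of the level, and it vanishes for at least one lattice. The second vanishes unless $p=3$ and the Jacquet--Langlands transfer of $f$ is congruent to a multiple of the Hasse invariant. When the residual representation is irreducible, we show that it determines the difference between the algebraic and analytic $\lambda$-invariants, even as the discriminant of the Shimura curve varies. This removes the auxiliary hypotheses from a theorem of Lei, M\"uller and Xia on the main conjecture for congruent forms.
\end{abstract}

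\maketitle

\section{Introduction}

Fix an odd prime $p$ and an imaginary quadratic field $K$, of discriminant $d_K$, in which $p=\fp\fp^c$ splits. Here $\fp$ is the prime induced by a fixed embedding $\overline\Q\hookrightarrow\overline\Q_p$. Let $K_\infty/K$ be the anticyclotomic $\Z_p$-extension and $\Gamma$ its Galois group. We put no condition on the class number or the units of $K$.

Let $f=\sum a_nq^n\in S_2(\Gamma_0(N))$ be a newform with $N$ prime to $pd_K$. Write $N=N^+N^-$, where the primes dividing $N^+$ are split and those dividing $N^-$ are inert. The newforms in our results are all assumed to satisfy the generalized Heegner hypothesis:
\begin{itemize}
\item[(GHH)] $N^-$ is square-free and has an even number of prime factors.
\end{itemize}
Let $\cO$ be the completion at a prime above $p$ of the integers of a number field containing the $a_n$, with uniformizer $\varpi$ and residue field $\F$. Let $R$ be its completed maximal unramified extension, and put $\Lambda=\cO[[\Gamma]]$. Let $V$ be the Galois representation of $f$ with cyclotomic determinant. A \emph{lattice} is a $G_\Q$-stable $\cO$-lattice $T\subset V$. We put $A=V/T$ and $\Tb=T/\varpi T$.

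The BDP Selmer group consists of the classes in $H^1(K_\infty,A)$ that are locally trivial at all primes not above $\fp^c$. Let $\fX(T)$ be its Pontryagin dual. Let $\LB(f)\in R[[\Gamma]]$ be the $p$-adic $L$-function of \cite{BDP,HB}. It is built from the Jacquet--Langlands transfer $\omega_f$ of $f$ to the Shimura curve of discriminant $N^-$, scaled to be integral and non-zero modulo $\varpi$. The main conjecture asserts that $\fX(T)$ is torsion and that
\begin{equation}\tag{IMC}\label{IMC}
\mathrm{Char}_\Lambda(\fX(T))\,R[[\Gamma]]=\bigl(\LB(f)^2\bigr).
\end{equation}

Following Greenberg--Vatsal \cite{GV}, Lei, M\"uller and Xia \cite{LMX} compared each side of \eqref{IMC} for two forms $f_1,f_2$ with $\Tb_1\simeq\Tb_2$. They showed that the vanishing of each $\mu$-invariant passes from $f_1$ to $f_2$. Assuming that vanishing, they related the $\lambda$-invariants and transferred \eqref{IMC}. On the algebraic side they need $H^0(K_w,A_i)=0$ for all $w\mid pN_1^-N_2^-$. On the analytic side, when $N_i^->1$, they need $N_i$ to be square-free and $p\nmid q^2-1$ for all $q\mid N_i$, and they need certain Euler factors and a ratio of Petersson norms to be units. These conditions force $N_1^-=N_2^-$ (see Remark~\ref{rem:compare}). Nguyen \cite{Ngu} extended the analytic comparison to higher weight when $N_1^-=N_2^-=1$.

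The analytic $\mu$-invariant is known to vanish under irreducibility hypotheses, by Hsieh \cite{Hsi} and Burungale \cite{Bur}. For large residual image, the vanishing of the algebraic one follows from Euler system bounds as in \cite{How04,LZ}. Under various hypotheses on the residual representation \eqref{IMC} itself is known; see for instance \cite{BCK,Swe,BCS,LPV}. Reducible residual representations are treated in \cite{CGLS,KY}, for $N^-=1$.

In this article we determine both $\mu$-invariants in all cases, and we transfer \eqref{IMC} between forms whose inert levels may differ. Some notation is needed. For a lattice $T$, put
\[
h(T)=\sum_{q\mid N^-}\length_\cO H^0(K_q,V/T).
\]
For $q\mid N^-$, the image of $T\cap V^{I_q}$ in $\Tb$ is a line, which we call the \emph{toric line} at $q$. For a prime $w$ of $K$ above a split prime $r\ne p$, put $\cP_w(f)=P_r(r^{-1}\gamma_w)\in\Lambda$. Here $P_r(r^{-s})^{-1}$ is the Euler factor of $L(f,s)$ at $r$, and $\gamma_w\in\Gamma$ is the Frobenius. Given newforms $f_1,f_2$ with lattices $T_1,T_2$, we set $c(f_i)=\sum_{w\mid N_1^+N_2^+}\lambda(\cP_w(f_i))$ and consider the condition
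\begin{itemize}
\item[(Tor)] $N_1^-=N_2^-$, and some $G_\Q$-isomorphism $\Tb_1\simeq\Tb_2$ matches the toric lines.
\end{itemize}

\begin{lthm}[Theorem~\ref{thm:alg}]\label{A}
For every lattice $T$, the $\Lambda$-module $\fX(T)$ is torsion and
\[
\mu(\fX(T))=\max_{T'}h(T')-h(T),
\]
where $T'$ runs over all lattices. In particular $\mu(\fX(T))=0$ for some $T$, and for every $T$ if $\Tb$ is irreducible or $N^-=1$.

If \textup{(Tor)} holds, then $\mu(\fX(T_1))=0$ if and only if $\mu(\fX(T_2))=0$, and in that case
\[
\lambda(\fX(T_1))+c(f_1)=\lambda(\fX(T_2))+c(f_2).
\]
\end{lthm}

The existence of a lattice with $\mu=0$ is the analogue, for these Selmer groups, of Greenberg's cyclotomic conjecture.

\begin{lthm}[\S\ref{ss:B}]\label{B}
We have $\mu(\LB(f))=0$, except possibly when $p=3$, $N^->1$ and $\Tb^{\mathrm{ss}}\simeq\F\oplus\F(1)$. For $p=3$, the invariant $\mu(\LB(f))$ is the largest $m\geq0$ such that $\varpi^m\mid 3$ and $\omega_f$ is congruent modulo $\varpi^m$ to a multiple of the Hasse invariant.
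\end{lthm}

Thus for $p\ge5$ the $\mu$-part of \eqref{IMC} holds exactly for the lattices that maximize $h$. The exception at $p=3$ does occur. In \S\ref{ss:ex} we show that \eqref{IMC} is false for the Tate module of $X_0(14)$ over $\Q(\sqrt{-11})$.

\begin{lthm}[\S\ref{ss:C}]\label{C}
Suppose that $\Tb_1\simeq\Tb_2$, and that either this representation is irreducible or $N_1^-=N_2^-=1$. Then all four $\mu$-invariants vanish, and
\[
\lambda(\fX(T_1))-2\lambda(\LB(f_1))=\lambda(\fX(T_2))-2\lambda(\LB(f_2)).
\]
Consequently, if \eqref{IMC} holds for $f_1$ and one inclusion holds for $f_2$, both after inverting $p$, then \eqref{IMC} holds integrally for both forms. If \textup{(Tor)} holds, then also
\[
2\lambda(\LB(f_1))+c(f_1)=2\lambda(\LB(f_2))+c(f_2).
\]
\end{lthm}

In the irreducible case $N_1^-$ and $N_2^-$ are arbitrary, $p$ may be $3$, the forms may be non-ordinary, and the residual image may be small. We also allow scalar Frobenius at primes of $N_i^-$, where multiplicity one fails on the Shimura curve \cite{Man}. We do not prove \eqref{IMC} itself. We also leave open the comparison of algebraic and analytic $\lambda$-invariants when $\Tb$ is reducible and $N^->1$.

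Our proof of Theorem~\ref{B} is Hida's method \cite{Hid10}, as developed in \cite{Hsi,Bur}, with a direct study of the degenerate case in place of irreducibility. For Theorem~\ref{A} we run Kolyvagin's argument over the fraction field of $\F[[\Gamma]]$, in the spirit of Bertolini \cite{Ber}. There it needs no hypothesis on the image. In the reducible case we use a minimal lattice for which the Heegner class is integral. Supersingular reductions, studied as in Vatsal \cite{Vat} and Cornut \cite{Cor}, show that the Euler system is integral for the same lattice. The contribution of inert primes to $\mu$-invariants was studied in the definite case by Pollack--Weston \cite{PW}.

For Theorem~\ref{C} we move between Shimura curves by the two reciprocity laws of Bertolini--Darmon \cite{BD05}. That such moves preserve an index is the rigidity principle of Howard \cite{How06}. Our primes need not be admissible in their sense, and the main new point is to keep track of toric lines without multiplicity one. For this we use character groups in the manner of Ribet \cite{Rib} and Helm \cite{Hel}.

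\section{Notation}\label{s:not}

\subsection{Iwasawa algebras}
Let $K[c]$ be the ring class field of conductor $c$. Let $G=\Gal(K[p^\infty]/K)$ and let $\Delta$ be its torsion subgroup, so that $\Gamma=G/\Delta$. The group $\Gamma'=\Gal(K[p^\infty]/K[p])\simeq\Z_p$ embeds in $\Gamma$ with finite index. We identify it with $\Gal(K[cp^\infty]/K[cp])$ for $c$ prime to $p$. Fix a generator $\gamma$ of $\Gamma'$, and put $S=\gamma-1$ and $K_n=K[p^{n+1}]^\Delta$. Then $\cO[\Gal(K_n/K)]=\Lambda/(\gamma^{p^n}-1)$.

We write $\iota$ for the involution of $\Lambda$, and $\Lw$ for the localization of $\Lambda$ at $(\varpi)$. Put $\Lb=\Lambda/\varpi$. Its fraction field is $Q$, with normalized valuation $\ord$. Complex conjugation is denoted by $\tau$.

For a Galois module $Z$, we let $G_K$ act on $Z\otimes\Lambda$ in such a way that $H^1(K,Z\otimes\Lambda)=\varprojlim H^1(K_n,Z)$. Cohomology of $Z\otimes\Lw$ is defined by localization, and global classes are always unramified outside a finite set. If $Z$ is finite, then $Z\otimes\Lw$ has no invariants under an open subgroup of $G_K$, or of an inertia group above $p$. Hence restriction to such a subgroup is injective on $H^1$. Primes that split in $K$ are finitely decomposed in $K_\infty$, and all other primes split completely in $K_\infty/K$.

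Let $G^{\mathrm{rat}}\subset G$ be the group of classes of ideals prime to $p$, and put $G_1=\Delta\cap G^{\mathrm{rat}}$. If an ideal has finite order in $G$, then some power of it is rational, so the ideal equals its conjugate. Thus $G_1$ is an elementary $2$-group generated by ramified primes. Fix a set $\mathcal R$ of ramified primes whose classes form a basis of $G_1$, and a uniformizer $\varrho_r\in K_r$ for each $r\in\mathcal R$.

We use the theorems of Deligne and Fontaine \cite[Theorems 2.5, 2.6]{Edi}. If $a_p$ is not a unit, then $\Tb|_{G_{\Q_p}}$ is absolutely irreducible. If $a_p$ is a unit, let $\alpha$ be the unit root of $x^2-a_px+p$. Then $T$ has a line $T^+$ on which inertia at $p$ acts by the cyclotomic character, and $T/T^+$ is unramified with Frobenius $\alpha$. In particular $\Tb$ determines $a_p$ modulo $\varpi$.

\subsection{Shimura curves and CM points}
Let $d$ be a square-free product of inert primes and let $B_d$ be the rational quaternion algebra of discriminant $d$. Take an Eichler order of level $n$ prime to $d$. If $B_d$ is indefinite, we write $X_{d,n}$ for the associated complete curve, $J_{d,n}$ for its Jacobian, and $\Ta(J_{d,n})$ for the $p$-adic Tate module tensored with $\cO$. If $B_d$ is definite, we write $Y_{d,n}$ for the class set. Hecke operators $\HT_r,\HU_r$ act covariantly. For $q\mid d$, the Jacobian has split toric reduction over $K_q$, and $\Tor_q\subset\Ta(J_{d,n})$ denotes the Tate module of the torus.

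The letter $M$ denotes an integer prime to $p$ all of whose prime factors split. We fix a cyclic ideal of norm $M$ to orient the CM points $x(c)\in X_{d,M}(K[c])$. For $n\ge1$, $c$ prime to $p$, and $\ell\nmid d$ inert, these satisfy \cite{BD96,Nek07}
\begin{gather}
\Tr_{K[cp^{n+1}]/K[cp^n]}x(cp^{n+1})=\HT_p\,x(cp^n)-x(cp^{n-1}),\label{eq:p}\\
\Tr_{K[\ell p^n]/K[p^n]}x(\ell p^n)=\HT_\ell\,x(p^n),\qquad x(\ell p^n)\equiv\Fr_\ell\,x(p^n).\label{eq:l}
\end{gather}
The congruence holds modulo every prime above $\ell$. In the definite case $x(p^n)$ denotes a compatible sequence of Gross points. In both cases the ideles of $K$ prime to $p$ act on $x(p^n)$ by Hecke translation.

Let $r\nmid dn$ be a prime, and let $\beta_0,\beta_1$ be the degeneracy maps from level $nr$ to level $n$. An \emph{$r$-stabilization} of $\phi$ is $\phi\circ\beta_0+\epsilon\,\phi\circ\beta_1$ for a scalar $\epsilon$. For example, $(1+\varrho_r)\phi$ is an $r$-stabilization.

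\begin{lemma}\label{lem:stab}
Let $\phi$ be a function from $Y_{d,n}$ to an $\cO$-module, or, if $p\nmid nr$, a regular function on the ordinary locus of $X_{d,n}$ over $\overline\F_p$. If an $r$-stabilization of $\phi$ is constant, then $\phi$ is constant.
\end{lemma}
\begin{proof}
The function $\phi$ is fixed by the stabilizers in $\mathrm{SL}_2(\Q_r)$ of two adjacent vertices of the tree, hence by $\mathrm{SL}_2(\Q_r)$. An orbit of this group covers $Y_{d,n}$, by strong approximation. The orbit of an ordinary point has infinite image in the irreducible curve $X_{d,n}$.
\end{proof}

\begin{lemma}\label{lem:CV}
Let $\psi$ be a function from $Y_{d,M}$ to an $\cO$-module, and let $\epsilon\in\cO$. Suppose that, for infinitely many $n$, the function
\[
g\longmapsto\sum_{\delta\in\Delta}\bigl(\psi(g\delta x(p^{n+1}))+\epsilon\,\psi(g\delta x(p^n))\bigr)
\]
is constant on $\Gamma'$. Then $\psi$ is constant.
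\end{lemma}
\begin{proof}
The sum equals $\sum_{\delta\in\Delta/G_1}\psi'(g\delta x_n')$. Here $\psi'$ is an iterated stabilization of $\psi$ at $p$ and at the primes of $\mathcal R$, defined on a class set $Y'$, and the $x_n'$ are distinct Gross points in one $p$-isogeny class. We apply \cite[Corollary 2.10]{CV}: if $\delta_1,\dots,\delta_s\in G$ are distinct modulo $G^{\mathrm{rat}}$, then $g\mapsto(g\delta_ix'_n)_i$ maps $\Gamma'$ onto $(Y')^s$ for almost all $n$. (There is no condition on components, since the level is Eichler.) Varying one coordinate shows that $\psi'$ is constant. Now use Lemma~\ref{lem:stab}.
\end{proof}

\section{The $\mu$-invariant of BDP $p$-adic $L$-functions}\label{s:an}

\subsection{Review of the $p$-adic $L$-function}
Put $X=X_{d,M}$, $J=J_{d,M}$ and $W=W(\overline\F_p)$. Serre--Tate theory at $x(1)$ gives a map $i_1\colon\mathrm{Spf}\,W[[t-1]]\to X$, which lifts to the prime-to-$p$ tower. It sends a root of unity of order $p^n$ to a conjugate of $x(p^n)$.

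For $u\in\Z_p^\times$, let $[u]\in G$ be the image of the inertia element at $\fp$ that acts on $\mu_{p^\infty}$ by $u^{-1}$. Every $g\in G$ has the form $a[u]$ with $a$ an idele prime to $pdM$. Let $i_g(t)$ be the Hecke translate of $i_1(t^{1/u})$ by $a$. Shimura reciprocity gives $i_g(\zeta)=g\,i_1(\zeta)$ for all $\zeta\in\mu_{p^\infty}$, so $i_g$ depends only on $g$.

Let $\omega$ be a regular differential on $X_{/\Z_p}$ with coefficients in $\cO$ or $\F$. Define measures $\nu_g$ and $\nu_g^\flat$ by
\[
i_g^*\omega=\Bigl(\int_{\Z_p}t^u\,d\nu_g(u)\Bigr)\frac{dt}t,\qquad \nu_g^\flat=u^{-1}\nu_g|_{\Z_p^\times}.
\]
Applying the inverse of Serre's operator $\theta$ to the $p$-depletion of $\omega$ gives a function $\Phi_\omega$ on the formal ordinary locus, with $i_g^*\Phi_\omega=\int t^ud\nu_g^\flat$; see \cite{BDP,HB}. Since $\nu^\flat_{g[u]}(U)=\nu^\flat_g(uU)$, the formula
\[
\cL(\omega)\bigl(g\,\Gamma'^{\,p^n}\bigr)=\sum_{\delta\in\Delta}\nu^\flat_{g\delta}(1+p^{n+1}\Z_p)
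\]
defines a measure $\cL(\omega)$ on $\Gamma$. For $(d,M,\omega)=(N^-,N^+,\omega_f)$ this is the construction of $\LB(f)$ in \cite[\S3]{CH} and \cite[\S4]{BCK}, up to a unit and possibly $\iota$. Neither affects Iwasawa invariants.

\begin{theorem}[Hida {\cite[\S3]{Hid10}} for $d=1$; Burungale {\cite[Theorem 4.1]{Bur}} for $d>1$]\label{thm:hida}
Let $\phi_1,\dots,\phi_s$ be non-constant functions in the local ring, at the reduction of $x(1)$, of the prime-to-$p$ tower over $\overline\F_p$. Let $u_1,\dots,u_s\in\Z_p^\times$ be distinct modulo $\{b/\bar b: b\in K^\times\text{ prime to }p\}$. Then the series $\phi_i(t^{u_i})$ are linearly independent over $\overline\F_p$.
\end{theorem}

\subsection{Proof of Theorem~\ref{B}}\label{ss:B}
In the next two statements, $m=1$ if the coefficients are $\F$.

\begin{proposition}\label{prop:muPhi}
For $m\ge1$, we have $\varpi^m\mid\cL(\omega)$ if and only if $\varpi^m\mid\Phi_\omega$.
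\end{proposition}
\begin{proof}
One direction is clear. For the other, suppose that $\varpi^j$ exactly divides $\Phi_\omega$, and let $\phi$ be the reduction of $\varpi^{-j}\Phi_\omega$. Its expansions are transforms of measures on $\Z_p^\times$, so $\phi$ is not constant. By Lemma~\ref{lem:stab}, neither is $\phi'=\prod_{r\in\mathcal R}(1+\varrho_r)\phi$. Write representatives of $\Delta/G_1$ as $\delta=a_\delta[u_\delta]$. Then
\[
\sum_{\delta\in\Delta}i_\delta^*\phi=\sum_{\delta\in\Delta/G_1}(a_\delta\phi')(t^{1/u_\delta}).
\]
Since $[b/\bar b]\in G^{\mathrm{rat}}$, Theorem~\ref{thm:hida} applies and the sum is non-zero. The left side is the transform of a measure whose mass on $u(1+p^{n+1}\Z_p)$ is the reduction of $\varpi^{-j}\cL(\omega)([u]\Gamma'^{\,p^n})$. Hence $\varpi^{j+1}\nmid\cL(\omega)$.
\end{proof}

\begin{proposition}\label{prop:hasse}
Suppose that $\omega$ is non-zero modulo $\varpi$ and that $\HT_p\omega=a_p\omega$. Let $m\geq1$. Then $\varpi^m\mid\Phi_\omega$ if and only if $\varpi^m\mid3$ and $\omega$ is congruent modulo $\varpi^m$ to a multiple of the Hasse invariant.
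\end{proposition}
\begin{proof}
We have $d\Phi_\omega=(1-a_p\mathrm V+p\mathrm V^2)\omega$. Here $\mathrm V\omega$ has expansion $y(t^p)\,dt/t$ at a point if $\omega$ has expansion $y(t)\,dt/t$ at its image under Frobenius. Suppose that $\varpi^m\mid\Phi_\omega$. Then $\omega\equiv\mathrm V(a_p-p\mathrm V)\omega$. By induction, every expansion $y$ of $\omega$ is, modulo $\varpi^m$, a series in $t^{p^j}-1$ for all $j$. It is therefore constant.

The forms $dt/t$ glue to a differential $\eta$ on the Igusa tower, on which $\Z_p^\times$ acts with weight two. The tower is irreducible \cite{Hid09}. So $\omega$ is congruent to a constant unit multiple of $\eta$, and $z^2\equiv1\pmod{\varpi^m}$ for all $z\in\Z_p^\times$. Taking $z=2$ gives $\varpi^m\mid3$. Modulo $3$, the form $\eta$ is the Hasse invariant. Conversely, if $\omega$ is congruent to a multiple of $\eta$, then its $p$-depletion vanishes modulo $\varpi^m$.
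\end{proof}

The two propositions give the formula in Theorem~\ref{B}, and the vanishing for $p\geq5$. For $p=3$ the Hasse invariant has Hecke eigenvalues $1+r$, so a congruence forces $\Tb^{\mathrm{ss}}\simeq\F\oplus\F(1)$. If $N^-=1$, the $q$-expansion of $\Phi_{\omega_f}$ begins with $q$, so $\varpi\nmid\Phi_{\omega_f}$. This proves Theorem~\ref{B}.\qed

\subsection{Differentials of Heegner points}
Put
\[
y_n=\Tr_\Delta(\gamma-1)x(p^{n+1})\in J(K_n).
\]
The factor $\gamma-1$ gives degree zero. Since $\Gamma'$ lies in both inertia groups above $p$, it also puts the point in the formal group at every prime above $p$.

Let $\zeta$ have order $p^{n+1}$ and put $F_n=W[1/p](\zeta)\supset K[p^{n+1}]$. A point $P\in J(F_n)$ pulls $\omega$ back to an element $P^*\omega$ of $\Omega_{W[\zeta]/W}\otimes\cO$, additively in $P$. For $n\ge k$, the module $\Omega_{W[\zeta]/W}/p^k$ is free over $W[\zeta]/p^k$ on $d\zeta/\zeta$. So there is a well-defined linear form with values in $R/\varpi^k$,
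\[
\varepsilon\Bigl(\sum_{j\bmod p^{n+1}}b_j\zeta^j\,\frac{d\zeta}{\zeta}\Bigr)=b_{1+p^n}-b_1 .
\]
For $P\in J(K_n)\otimes\cO$, put $C_n(P)=\sum_{g\in\Gal(K_n/K)}\varepsilon((gP)^*\omega)\,g$. It depends only on the differentials of $P$ at the primes above $\fp$.

\begin{lemma}\label{lem:rec}
For $\xi\in\Lambda$ and $n\geq k$, the following holds up to a unit in $(R/\varpi^k)[\Gal(K_n/K)]$:
\[
C_n(\xi y_n)=\xi^\iota\,S\,(\gamma^{p^{n-1}}-1)\,\cL(\omega).
\]
\end{lemma}
\begin{proof}
We have $C_n(\xi P)=\xi^\iota C_n(P)$, and we may assume that $x(p^{n+1})=i_1(\zeta)$. Now
\[
\varepsilon(i_g(\zeta)^*\omega)=\nu_g(1+p^n+p^{n+1}\Z_p)-\nu_g(1+p^{n+1}\Z_p).
\]
On these two sets $\nu_g\equiv\nu_g^\flat\pmod{\varpi^k}$. Sum over $\Delta$, and note that $[1+p^n]$ generates $\Gamma'^{\,p^{n-1}}$.
\end{proof}

By Raynaud \cite{Ray}, the generic fibre functor on finite flat commutative $p$-group schemes over $\Z_p$ is fully faithful, and a sequence is exact if its generic fibre is. Let $\cG$ be the model of $\Tb$, and fix a basis of the $\F$-line $\Lie\cG_{\F_p}$. For any abelian scheme $J$ over $\Z_p$, a Galois-equivariant map $\pi\colon J[p]\otimes\F\to\Tb$ extends to the models. Its tangent map is an invariant differential $\omega_\pi$ on $J_{\F_p}$ with coefficients in $\F$, depending linearly on $\pi$.

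\begin{lemma}\label{lem:flat}
Suppose that $\pi$ is surjective. Then $\omega_\pi\ne0$. If $\pi$ kills the Kummer class of $P\in J(F_n)\otimes\F$, then $P^*\omega_\pi=0$.
\end{lemma}
\begin{proof}
The module of invariant differentials is an exact functor on generically \'etale finite flat group schemes over $\Z_p$. This gives the first claim.

For the second, write $J[p]\otimes\F=J'[p]$ with $J'$ a power of $J$, and lift $P$ to $J'(F_n)$. Let $a\colon J'\to J''=J'/\ker\pi$ be the quotient map, and let $b\colon J''\to J'$ satisfy $ab=p$. Then $\ker b=\cG$, and the hypothesis says that $P=b(P')$ with $P'\in J''(F_n)$. So $a(P)=pP'$ has zero differential modulo $p$. The tangent map of $a$ modulo $p$ is $\omega_\pi$ followed by the injection $\Lie\cG_{\F_p}\to\Lie J''_{\F_p}$, and the claim follows.
\end{proof}

Tensor $J_{N^-,N^+}$ with the integers of the coefficient field, and let $A_0$ be the quotient attached to $f$ with connected kernel. It gives a lattice $T_0$ and a surjection $\pi_f\colon\Ta(J_{N^-,N^+})\to T_0$. By Lemma~\ref{lem:flat}, a generator of the $\cO$-dual of $\Lie A_0$ pulls back to a differential that is non-zero modulo $\varpi$. We may take this differential to be $\omega_f$.

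\section{Heegner classes modulo $\varpi$}\label{s:heeg}

\subsection{Kolyvagin's argument over $Q$}
Let $T$ be any lattice and put $\V=\Tb\otimes Q$. Let $\Sigma$ be a finite set of rational primes, unramified in $K$, that contains $p$ and the primes dividing the levels under consideration. The space $H^1(K_v,\V)$ has dimension two for $v\mid p$, and it is zero for the other split primes. For $q$ inert it equals $H^1(K_q,\Tb)\otimes Q$. Put $h^0_v=\dim H^0(K_v,\V)$.

The determinant identifies $\V^*(1)$ with $\Tb\otimes Q$ carrying the inverse action of $\Gamma$. The formula $c^\tau(g)=\tau c(\tau g\tau)$ therefore defines a $Q$-linear isomorphism from the cohomology of $\V$ to that of $\V^*(1)$. We obtain a perfect pairing
\[
(x,y)=\sum_{v\mid\Sigma}\langle x_v,(y^\tau)_v\rangle_v\qquad\text{on}\qquad\bigoplus_{v\mid\Sigma}H^1(K_v,\V).
\]
It pairs the summand at $\fp$ with the summand at $\fp^c$. The image of global cohomology is its own annihilator. We refer to \cite{Nek06} for duality with these coefficients. A family $\cF=(\cF_v)_{v\mid\Sigma}$ of local subspaces defines a Selmer group $\Sel_\cF\subset H^1(K_\Sigma/K,\V)$, and
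\begin{equation}\label{eq:GW}
\dim\Sel_\cF-\dim\Sel_{\cF^\perp}=\sum_{v\mid\Sigma}(\dim\cF_v-h^0_v)-2 .
\end{equation}

For a finite Galois extension $E/\Q$ containing $K$, let $\cP(E)$ be the set of primes whose Frobenius in $E$ is conjugate to $\tau$, with finitely many primes removed. We call $\kappa\in H^1(K,\V)$ \emph{full} if its image in the cohomology of every non-zero $G_K$-quotient of $\V$ is non-zero.

\begin{lemma}\label{lem:cheb}
\textup{(a)} Let $Z$ be a finite $\cO[G_\Q]$-module, let $K'$ be $K$ or a ring class field, and let $E\supset K'(Z)$. If $c\in H^1(K',Z\otimes\Lw)$ is trivial at all primes above $\cP(E)$, then $c=0$.

\textup{(b)} Let $E\supset K(\Tb)$ and $\kappa,c\in H^1(K,\V)$, with $\kappa$ full. If $\det(\kappa(\Fr_\ell^2),c(\Fr_\ell^2))=0$ for all $\ell\in\cP(E)$, then $c\in Q\kappa$.
\end{lemma}
\begin{proof}
Put $E_\infty=EK_\infty$. Choose $g\in G_E$ with non-trivial image in $\Gamma$. It acts on the coefficients by a scalar $u\in\Gamma\smallsetminus\{1\}$, and it is central in $\Gal(E_\infty/K)$. As $u-1$ is invertible in $\Lw$, restriction to $E_\infty$ is injective on $H^1$. The same holds for quotients of the coefficients. For $h\in G_{E_\infty}$ and $h_j=g^jhg^{-j}$, we have
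\[
c\bigl((\tau h_j)^2\bigr)=u^jc(h)+u^{-j}c(\tau h\tau).
\]
By Chebotarev's theorem, the hypotheses remain true with $\tau h_j$ in place of $\Fr_\ell$. In (a), the cases $j=0,1$ give $c(h)=0$, so $c=0$.

In (b), the determinant is a linear combination of $u^{2j}$, $1$ and $u^{-2j}$ that vanishes for all $j$. Hence $\det(\kappa(h),c(h))=0$. The pairs $(\kappa(h),c(h))$ form a group, so by polarization $\det(x,y)$ vanishes on their $Q$-span in $\V\oplus\V$. This span has dimension at most two. It surjects onto the first factor, because $\kappa$ is full. It is thus the graph of an endomorphism for which every vector is an eigenvector, that is, of a scalar.
\end{proof}

\begin{proposition}\label{prop:koly}
Suppose that $\dim\cF_v\le1$ for $v\mid p$, and that $\dim\cF_v\le h^0_v$ otherwise. Let $\kappa\in\Sel_\cF$ be full, and let $E\supset K(\Tb)$. Suppose that for each $\ell\in\cP(E)$ there is a class $\kappa_\ell\in H^1(K,\V)$, unramified outside $\Sigma\cup\{\ell\}$ and satisfying $\cF$, such that
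\begin{equation}\label{eq:fs}
\kappa_\ell(\sigma_\ell)=\Fr_\ell\,\kappa(\Fr_\ell^2).
\end{equation}
Here $\sigma_\ell$ is a generator of tame inertia, and $\Fr_\ell$ acts on $\Tb$. Then all the inequalities on $\dim\cF_v$ are equalities, and $\Sel_\cF=\Sel_{\cF^\perp}=Q\kappa$.

Let $\cB$ be zero at $\fp$, the whole space at $\fp^c$, and equal to $\cF$ elsewhere. If $\loc_\fp\kappa\ne0$, then $\Sel_\cB=0$.
\end{proposition}
\begin{proof}
Let $c\in\Sel_{\cF^\perp}$. Global reciprocity gives $\langle\kappa_\ell,c^\tau\rangle_\ell=0$, that is, $\det(\kappa_\ell(\sigma_\ell),c^\tau(\Fr_\ell^2))=0$. Now $c^\tau(\Fr_\ell^2)$ equals $\Fr_\ell\,c(\Fr_\ell^2)$ times an element of $\Gamma$. By \eqref{eq:fs} and Lemma~\ref{lem:cheb}(b), $c\in Q\kappa$. So the left side of \eqref{eq:GW} is non-negative, while the right side is non-positive. This proves the first part.

If $c\in\Sel_\cB$, then $0=(c,\kappa)=(\loc_{\fp^c}c,\loc_\fp\kappa)$. The annihilator of $\loc_\fp\kappa$ is the line $\cF_{\fp^c}$. Hence $c\in\Sel_\cF=Q\kappa$, and $\loc_\fp c=0$ gives $c=0$.
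\end{proof}

For $q$ inert and a $G_{K_q}$-stable line $L\simeq\F(1)$ in $\Tb$, let $\cK_q(L)$ be the image of $H^1(K_q,L)$ in $H^1(K_q,\Tb)$. The long exact sequence shows that it has dimension $h^0_q$. It is its own annihilator under the Tate pairing.

\subsection{Construction of the classes}
Let $J=J_{d,M}$ and $E=K(J[p^k],\mu_{p^k})$, and let $c_n(1)\in H^1(K_n,J[p^k])$ be the Kummer class of $y_n$. The next lemma is Kolyvagin's construction; compare \cite{Gro}.

\begin{lemma}\label{lem:der}
For $\ell\in\cP(E)$ there are classes $c_n(\ell)\in H^1(K_n,J[p^k])$ such that:
\begin{enumerate}
\item $\cores c_{n+1}(\ell)=\HT_pc_n(\ell)-\res c_{n-1}(\ell)$, and the same holds for $\ell=1$;
\item $c_n(\ell)$ is locally a Kummer class at all primes not dividing $\ell M$;
\item $(gc_n(\ell))(\sigma_\ell)=\Fr_\ell\,(gc_n(1))(\Fr_\ell^2)$ for all $g\in\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
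Put $y=Sx(p^{n+1})$ and $y'=Sx(\ell p^{n+1})$. The element $\sigma=\sigma_\ell$ generates $\Gal(K[\ell p^{n+1}]/K[p^{n+1}])$, of order $\ell+1$. Put $D=\sum_{i=1}^\ell i\sigma^i$. By the Eichler--Shimura relation, $\HT_\ell/p^k$ is an endomorphism of $J$. By \eqref{eq:l}, the point
\[
b=\frac{\ell+1}{p^k}\,y'-\frac{\HT_\ell}{p^k}\,y
\]
has trace zero and satisfies $p^kb=(\sigma-1)Dy'$. It therefore defines a cocycle $b(\cdot)$ of $\langle\sigma\rangle$ with $b(\sigma)=b$. The cocycle $g\mapsto(g-1)(Dy'/p^k)-b(g)$ has values in $J[p^k]$. Let $c_n(\ell)$ be the corestriction of its class to $K_n$.

The construction is additive and functorial in $(y,y')$, so \eqref{eq:p} gives (1). The extension $K[\ell p^{n+1}]/K[p^{n+1}]$ is unramified outside $\ell$ and split at the primes dividing $d$. This gives (2).

For (3), reduce modulo a prime above $\ell$. By \eqref{eq:l}, the value of the cocycle at $\sigma$ is $p^{-k}(\HT_\ell-(\ell+1)\Fr_\ell)y$. The value of the Kummer cocycle of $y$ at $\Fr_\ell^2$ is $p^{-k}(\HT_\ell\Fr_\ell-\ell-1)y$. Since $\Fr_\ell^2y=y$, the first is $\Fr_\ell$ applied to the second. The same holds for all conjugates of $(y,y')$.
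\end{proof}

Let $\pi\colon\Ta(J)\to Z$ be $G_\Q$-equivariant, with $p^kZ=0$ and $\pi\HT_p=a_p\pi$. For $\ell\in\cP(E)\cup\{1\}$, we define a class $\kappa_\ell(\pi)\in H^1(K,Z\otimes\Lambda)$ from $c_n=\pi c_n(\ell)$. We write $\kappa(\pi)=\kappa_1(\pi)$.

If $a_p$ is a unit, $\kappa_\ell(\pi)$ is the limit of the compatible classes $\alpha^{-n}(c_n-\alpha^{-1}\res c_{n-1})$.

If $a_p$ is not a unit, we take $Z=\Tb$ and divide as in \cite{DI}. For $n$ even, put $b_n=(p^n-1)/(p+1)$. By (1), $S^{p^n-p^{n-1}}c_n=-\res c_{n-2}$, so by induction $S^{p^n-b_n}$ kills $c_n$. Since $H^0(K,\Tb)=0$, we have $c_n=S^{b_n}w_n$ for a unique $w_n\in H^1(K,\Tb\otimes\Lb/S^{p^n-b_n})$. The same relation shows that $w_n$ reduces to $-w_{n-2}$. We put $\kappa_\ell(\pi)=\lim(-1)^{n/2}w_n$.

At an inert prime $q$ we have $H^1(K_q,\Tb\otimes\Lb/S^j)=H^1(K_q,\Tb)\otimes\Lb/S^j$. Hence local conditions at inert primes survive the division, and in both cases (3) gives \eqref{eq:fs}. Also, in both cases and for even $n\geq2$,
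\begin{equation}\label{eq:xi}
(\gamma^{p^{n-1}}-1)\,\pi c_n(1)\ \text{ is the image of }\ \xi_n\kappa(\pi),
\end{equation}
where $\xi_n\in\Lambda$ depends only on $n$ and $a_p$.

\subsection{The irreducible case}
Assume that $\Tb$ is irreducible. It is then absolutely irreducible, since it is odd.

\begin{defn}
A \emph{parametrization} of discriminant $d$ is a non-zero $G_\Q$-equivariant map $\pi\colon\Ta(J_{d,M})\to\Tb$ such that $\pi\HT_p=a_p\pi$, and such that $L_q=\pi(\Tor_q)$ has dimension at most one for every $q\mid d$.
\end{defn}

Let $\cB(\pi)$ be zero at $\fp$, the whole space at $\fp^c$, the image of $H^1(K_q,L_q)\otimes Q$ for $q\mid d$, and the unramified subspace at the other inert primes of $\Sigma$. The order of a class in $H^1(K_\fp,\V)$ is measured in the lattice $H^1(K_\fp,\Tb\otimes\Lb)/\text{torsion}$.

\begin{proposition}\label{prop:irr}
Let $\pi$ range over the parametrizations of all discriminants.
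\begin{enumerate}
\item[(a)] For $v\mid p$, the class $\loc_v\kappa(\pi)$ is non-zero. The line $\cF_v$ that it spans is independent of $\pi$, and contains every $\loc_v\kappa_\ell(\pi)$.
\item[(b)] The integer $\ord\loc_\fp\kappa(\pi)-\ord\cL(\omega_\pi)$ is independent of $\pi$.
\item[(c)] Every $L_q$ is a line, and $\Sel_{\cB(\pi)}=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The form $\omega_\pi$ is non-zero by Lemma~\ref{lem:flat}, and its Hecke eigenvalues are those of $\Tb$. By Propositions~\ref{prop:muPhi} and~\ref{prop:hasse}, $\cL(\omega_\pi)\ne0$.

Suppose that $\eta_1\loc_\fp\kappa(\pi_1)=\eta_2\loc_\fp\kappa(\pi_2)$ in $H^1(K_\fp,\Tb\otimes\Lb)$, with $\eta_i\in\Lb$. By \eqref{eq:xi}, the points $\eta_iS^{p^{n-1}}y_n$ on the two Jacobians have the same image in the cohomology of $\Tb$ at the primes above $\fp$. Apply Lemma~\ref{lem:flat} to $\pi_1-\pi_2$ on the product, and then Lemma~\ref{lem:rec}. We find that the two elements $\eta_i^\iota S^{2p^{n-1}+1}\cL(\omega_{\pi_i})$ agree up to a unit modulo $S^{p^n}$. Since $p^n-2p^{n-1}\to\infty$,
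\begin{equation}\label{eq:ord}
\ord\bigl(\eta_1\cL(\omega_{\pi_1})\bigr)=\ord\bigl(\eta_2\cL(\omega_{\pi_2})\bigr).
\end{equation}
Taking $\eta_2=0$ shows that $\loc_\fp\kappa(\pi)$ is not torsion. The same argument with the conjugate embedding applies to $\fp^c$.

Above $v\mid p$, all the classes $\pi c_n(\ell)$ lie in the flat cohomology of the self-dual group $\cG$, which is isotropic for the Tate pairing. So the $\Lb$-adic Hermitian pairing of two limit classes, multiplied by $S^{2b_n}$, vanishes modulo $S^{p^n}$. (Read $b_n=0$ in the ordinary case.) As $p^n-2b_n\to\infty$, the pairing is zero. An isotropic subspace of $H^1(K_v,\V)$ has dimension at most one. This proves (a), and \eqref{eq:ord} then gives (b).

Next we show that $\kappa(\pi)$ is full. If not, it comes from a $G_K$-stable line $\V'\subset\V$, and $a_p$ is a unit. The points $y_n$ lie in the formal group, so $\loc_v\kappa(\pi)$ comes from the line $\Tb^+\otimes Q$ at $v$. If that line were different from $\V'$, then $\V$ would locally be their direct sum, and $\loc_v\kappa(\pi)$ would vanish. So $\V'$ equals $\Tb^+\otimes Q$ at both primes above $p$. These two lines are exchanged by $\tau$, which contradicts irreducibility.

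By $q$-adic uniformization, the Kummer classes at $q\mid d$ come from $\Tor_q$. Hence Proposition~\ref{prop:koly} applies, with $\cF$ equal to $\cB(\pi)$ away from $p$. It gives $\Sel_{\cB(\pi)}=0$. If $L_q=0$, then $G_{K_q}$ acts trivially on $\Tb$, so $h_q^0=2$ while $\cF_q=0$. The same proposition excludes this.
\end{proof}

\subsection{The reducible case}
For a lattice $T$ and an inert prime $q$, let $\cK_q(T)$ be the image of $H^1(K_q,T)$ in $H^1(K_q,\Tb)$. For $q\nmid N$ this is the unramified subspace. For $q\mid N^-$ it is $\cK_q(L)$, where $L$ is the toric line. Indeed, over $K_q$ the lattice $T$ is an extension of $\cO$ by $\cO(1)$; the group $H^1(K_q,T)$ is finite; and $H^1(K_q,\cO)$ and $H^2(K_q,\cO(1))$ are torsion-free. Let $\cB(T)$ be zero at $\fp$, the whole space at $\fp^c$, and $\cK_q(T)\otimes Q$ at the inert primes of $\Sigma$.

\begin{proposition}\label{prop:red}
There is a lattice $T$ such that $\Sel_{\cB(T)}=0$.
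\end{proposition}
\begin{proof}
If $\Tb_0$ is irreducible, apply Proposition~\ref{prop:irr}(c) to the reduction of $\pi_f$. So assume that it is reducible. Then $a_p$ is a unit. Put $m=\mu(\LB(f))$.

Let $c$ be $1$ or an inert prime not dividing $N$. The $\alpha$-stabilized Kummer classes of the points $Sx(cp^{n+1})$ define a class $z(c)\in H^1(K[cp],T_0\otimes\Lambda)$. Locally above $p$, it comes from $T_0^+$. Put $z=\cores z(1)\in H^1(K,T_0\otimes\Lambda)$.

\emph{Step 1: $\loc_\fp z$ is not divisible by $\varpi^{m+1}$ over $\Lw$.} Otherwise $\eta\loc_\fp z$ is divisible by $\varpi^{m+1}$ over $\Lambda$, for some $\eta\notin\varpi\Lambda$. By \eqref{eq:xi}, the image of $\eta(\gamma^{p^{n-1}}-1)y_n$ in $A_0$ is then divisible by $\varpi^{m+1}$ at all primes above $\fp$. Apply Lemma~\ref{lem:rec} with $k=m+1$ and divide by $\varpi^m$. This gives
\[
\eta^\iota S^{2p^{n-1}+1}\varpi^{-m}\cL(\omega_f)\equiv0\pmod{(\varpi,S^{p^n})},
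\]
which is false for large $n$.

\emph{Step 2: above $\fp$, each $z(c)$ is divisible by $\varpi^m$ in the cohomology of $T_0^+\otimes\Lw$.} We may assume that $m>0$. By Proposition~\ref{prop:hasse}, $\varpi^m\mid p$, and $\omega_f$ is congruent to a constant times $dt/t$ on each Serre--Tate disc. The points $x(cp^{n+1})$ and $\gamma x(cp^{n+1})$ lie in one disc, with parameters $\zeta$ and $\zeta^u$, where $u\equiv1\pmod p$. So their difference pulls $\omega_f$ back to zero modulo $\varpi^m$.

Over $W$, the $\cO$-part of the formal group of $A_0$ is $\widehat{\mathbb G}_m\otimes\cO$. Thus $z(c)$ gives an element of $U_\infty\otimes\cO$, where $U_\infty$ is the norm limit of the principal units of the $F_n$. The logarithmic differentials of its components vanish modulo $\varpi^m$. Reduction of Coleman power series \cite{Col} identifies $U_\infty$ with $1+(t-1)\overline\F_p[[t-1]]$. A sequence whose logarithmic differentials all vanish modulo $p$ corresponds to a series with zero derivative, hence is a $p$-th power. As $\cO/\varpi^m$ is an $\F_p$-vector space, our element vanishes in $U_\infty\otimes\cO/\varpi^m$. Restriction to $F_0$ is injective over $\Lw$, and the step follows.

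\emph{Step 3: the lattice.} By Step 1, $z$ is not torsion. There are finitely many lattices up to homothety, so we may choose a minimal lattice $T\subset T_0$ such that $z\in H^1(K,T\otimes\Lw)$. Let $\kappa\in H^1(K,\V)$ be the reduction of $z$. The two characters in $\Tb^{\mathrm{ss}}$ differ on inertia at $\fp$. So every $G_K$-stable line in $\V$ is defined over $\F$ and is $G_\Q$-stable. By minimality, $\kappa$ is full.

\emph{Step 4: every $z(c)$ lies in $H^1(K[cp],T\otimes\Lw)$.} Put $Z=T_0/T$. Choose $k$ with $p^kT_0\subset\varpi T$, and let $E$ be as in Lemma~\ref{lem:der}. Let $w\ne c$ lie in $\cP(E)$. The supersingular points modulo $w$ are rational over $\F_{w^2}$ and form the set $Y_{N^-w,N^+}$. On this set there is a $Z$-valued function $\psi$ such that $\psi(x)-\psi(x')$ is the image in $Z$ of the value at $\Fr_w^2$ of the Kummer cocycle of $x-x'$.

The image of $z$ in $H^1(K,Z\otimes\Lw)$ is zero, and $Z\otimes\Lambda$ injects into $Z\otimes\Lw$. Hence $z(\Fr_w^2)=0$ in $Z\otimes\Lambda$. CM points reduce to Gross points \cite[\S3]{CV}, so this is the hypothesis of Lemma~\ref{lem:CV} with $\epsilon=-\alpha^{-1}$. Thus $\psi$ is constant. It follows that the image of $z(c)$ in the cohomology of $Z\otimes\Lambda$ is trivial at all primes above $w$. By Lemma~\ref{lem:cheb}(a), that image vanishes over $\Lw$.

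\emph{Step 5: conclusion.} Let $\ell\in\cP(E)$. The class $Dz(\ell)$, with coefficients in $(T/p^kT_0)\otimes\Lw$, is fixed by $\sigma_\ell$. It descends uniquely to $K[p]$, and we corestrict it to $K$. By uniqueness of descent, the image of this class in the cohomology of $(T_0/p^k)\otimes\Lw$ is $\kappa_\ell(\pi_f\bmod p^k)$. Hence it satisfies \eqref{eq:fs}, and so does its reduction $\kappa_\ell\in H^1(K,\V)$.

An inert prime $q\neq\ell$ splits completely in $K[\ell p]/K$. So Step 4 gives $\loc_q\kappa_\ell\in\cK_q(T)\otimes Q$. For $v\mid p$, let $\cF_v$ be the span of the localizations of $\kappa$ and of all the $\kappa_\ell$. It lies in the line $H^1(K_v,\Tb^+\otimes Q)$. Proposition~\ref{prop:koly} now shows that $\cF_\fp\ne0$.

Write $T^+=\varpi^jT_0^+$ at $\fp$. If $j<m$, then Step 2 gives $\cF_\fp=0$. So $j\ge m$, and Step 1 gives $\loc_\fp\kappa\ne0$. The last part of Proposition~\ref{prop:koly} completes the proof.
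\end{proof}

\section{Iwasawa invariants of BDP Selmer groups}\label{s:alg}

\subsection{Proof of Theorem~\ref{A}}
Complex conjugation exchanges $\fp$ and $\fp^c$ without changing Iwasawa invariants. In this section we therefore let $\fp$ be the prime at which the BDP Selmer group has no local condition, and we ignore twists by $\iota$.

For $w\mid p$, the group $H^0(K_{\infty,w},A)$ is finite. Otherwise, after extending scalars, $V|_{G_{\Q_p}}$ contains a crystalline character factoring through $\Gamma$. Its image is pro-$p$, so its weight is $0$ rather than $1$. It is then unramified, hence of finite order, contrary to the Weil bounds.

Let $C_0(T)$ be the mapping fibre of $R\Gamma(K_\Sigma/K,T\otimes\Lambda)\to R\Gamma(K_\fp,T\otimes\Lambda)$. This is a perfect complex of Euler characteristic zero. Its $H^0$ vanishes and its $H^1$ is torsion-free. Poitou--Tate duality gives an exact sequence
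\begin{equation}\label{eq:PT}
0\to\fX(T)\to H^2(C_0)\to\bigoplus_{v\mid\Sigma,\ v\ne\fp}H^2(K_v,T\otimes\Lambda)\to H^0(K_\infty,A)^\vee\to H^3(C_0)\to0 .
\end{equation}
By local duality, the summand at $\fp^c$ is finite. At any other split prime $w$ it is finitely generated over $\cO$, of rank $\lambda(\cP_w(f))$. At an inert prime $q$ it is $H^0(K_q,A)^\vee\otimes\Lambda$.

Let $\mathbf P$ be the quotient of $\bigoplus_{v\mid\Sigma}H^1(K_v,\Tb\otimes\Lb)$ by its torsion, and let $\mathbf G\subset\mathbf P$ be the saturation of the image of global cohomology. For a family $\cF$ of local subspaces, put
\[
\chi(\cF)=\length\ \mathbf P/\bigl(\mathbf G+(\mathbf P\cap\cF)\bigr).
\]

\begin{lemma}\label{lem:lambda}
The module $\fX(T)$ is torsion with $\mu=0$ if and only if $\Sel_{\cB(T)}=0$. In that case
\[
\lambda(\fX(T))+\sum_{w\mid\Sigma\ \mathrm{split},\ w\nmid p}\lambda(\cP_w(f))=\chi(\cB(T))+e_0,
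\]
where $e_0$ depends only on $\Tb$ and $\Sigma$.
\end{lemma}
\begin{proof}
Let $C$ be the mapping fibre of $C_0\to\bigoplus_q(H^2(K_q,T)\otimes\Lambda)[-2]$, the sum being over the inert primes of $\Sigma$. By \eqref{eq:PT}, $H^3(C)$ is finite. Up to finite modules, $H^2(C)$ is an extension of the split local terms by $\fX(T)$. Put $\overline C=C\otimes^{\mathbf L}_\cO\F$. Since $H^2(K_q,T)[\varpi]=H^1(K_q,\Tb)/\cK_q(T)$, there is an exact sequence
\begin{multline*}
0\to H^1(\overline C)\to H^1(K_\Sigma/K,\Tb\otimes\Lb)\xrightarrow{\ a\ }H^1(K_\fp,\Tb\otimes\Lb)\oplus\bigoplus_q\frac{H^1(K_q,\Tb)}{\cK_q(T)}\otimes\Lb\\
\to H^2(\overline C)\to H^2(K_\Sigma/K,\Tb\otimes\Lb)\xrightarrow{\ b\ }\bigoplus_{v=\fp,\,q}H^2(K_v,\Tb\otimes\Lb)\to H^3(\overline C)\to0 .
\end{multline*}
Thus $H^1(\overline C)\otimes Q=\Sel_{\cB(T)}$. The Euler characteristic is zero, so this space vanishes if and only if $H^2(C)\otimes\Lw=0$. This is the first claim.

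In that case $H^1(C)=0$, and the left side of the formula equals $\sum_i(-1)^i\dim_\F H^i(\overline C)$. The map $b$ depends only on $\Tb$ and $\Sigma$. The number $\dim\operatorname{coker}a-\dim\ker a$ differs from $\chi(\cB(T))$ by the lengths of the torsion in the source and target of $a$, and by the index of the global image in $\mathbf G$. These too depend only on $\Tb$ and $\Sigma$.
\end{proof}

\begin{theorem}\label{thm:alg}
Theorem~\ref{A} holds.
\end{theorem}
\begin{proof}
Take $\Sigma$ to be the set of primes dividing $Np$. By Proposition~\ref{prop:red} and Lemma~\ref{lem:lambda}, $\fX(T)$ is torsion with $\mu=0$ for one lattice. So it is torsion for all lattices, and $H^1(C_0(T))=0$. By \eqref{eq:PT}, the length of $H^2(C_0(T))\otimes\Lw$ is $\mu(\fX(T))+h(T)$.

Let $T'\subset T$. The Euler characteristics of $(T/T')\otimes\Lw$ over $K$ and over $K_\fp$ both equal $-\length(T/T')$. Hence $\mu(\fX(T))+h(T)$ does not depend on $T$. Since $\mu$ is non-negative and takes the value $0$, the constant is $\max h$.

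Now assume (Tor), and let $\Sigma$ consist of the primes dividing $pN_1N_2$. Then $\cB(T_1)=\cB(T_2)$, and Lemma~\ref{lem:lambda} gives the remaining assertions.
\end{proof}

\begin{remark}\label{rem:compare}
Suppose that $\Tb_1\simeq\Tb_2$ and that $H^0(K_q,A_i)=0$ for $q\mid N_1^-N_2^-$, as in \cite{LMX}. Then $\Tb_i$ is ramified at each such $q$, since otherwise $\Fr_q^2$ would have the eigenvalue $1$. So $N_1^-=N_2^-$, the toric lines are the inertia invariants, and (Tor) holds.

Suppose in addition that $N_1^->1$ and $\Tb_1$ is reducible. A stable line is then the toric line at each $q\mid N_1^-$, and its preimage $T'\subset T_1$ satisfies $h(T')>0=h(T_1)$. Hence $\mu(\fX(T_1))>0$, and the hypotheses of \cite[Theorem~C]{LMX} cannot all hold. Thus Theorems~\ref{A} and~\ref{C} contain Theorems A and C of \cite{LMX}.
\end{remark}

\subsection{An application}\label{ss:ex}
\begin{corollary}
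Let $f$ be the newform of level $14$, let $p=3$ and let $K=\Q(\sqrt{-11})$. Then $\mu(\LB(f))=1$. We have $\mu(\fX(T))=0$ for the Tate module of $X_0(14)$, and $\mu(\fX(T))=2$ for that of $X_1(14)$. In particular, \eqref{IMC} fails for the first lattice.
\end{corollary}
\begin{proof}
The prime $3$ splits in $K$, while $2$ and $7$ are inert. The curve $X_{14,1}$ has genus one. Since $7$ splits in $\Q(\sqrt{-3})$, that field embeds in neither $B_{14}$ nor $B_{42}$. So no point in characteristic $3$ has an automorphism of order $3$. The map from a fine moduli curve is therefore tame, and the Hasse invariant descends to a non-zero regular differential. This differential must be $\pm\omega_f$ modulo $3$. By Theorem~\ref{B}, $\mu(\LB(f))=1$.

Up to homothety there are three lattices. They belong to the curves 14a4 $=X_1(14)$, 14a1 $=X_0(14)$ and 14a3 in Cremona's tables, with minimal discriminants $-2^2\cdot7$, $-2^6\cdot7^3$ and $-2^{18}\cdot7$. By Tate's uniformization, the length of $H^0(K_q,A)$ is the $3$-adic valuation of $(q^2-1)n_q$, where $n_q$ is the exponent of $q$ in the discriminant. So $h=2,4,4$ respectively, and Theorem~\ref{A} applies.
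\end{proof}

\section{The BDP main conjecture and change of discriminant}\label{s:main}

Until \S\ref{ss:C}, we assume that $\Tb$ is irreducible, and we fix $M$.

\subsection{Review of character groups}
Let $\fm$ be the maximal ideal attached to $\Tb$ in the algebra generated by almost all $\HT_r$. For coprime square-free products $d,n$ of inert primes, put $H(d,n)=\Ta(J_{d,Mn})_\fm$ if $B_d$ is indefinite, and $Y(d,n)=Y_{d,Mn}$ if $B_d$ is definite. For $q\mid d$, let $\HU_q$ be the involution induced by a uniformizer of $B_d$ at $q$. It corresponds to the usual $\HU_q$ under Jacquet--Langlands.

We use the following facts about $H=H(d,n)$. For (R1) see \cite{BLR,Car}. For (R2) and (R3) see \cite[\S\S3--4]{Rib}, \cite{Buz} and \cite{Hel}. For (R4) see \cite[\S\S5, 8, 9]{BD05} and \cite[\S3]{CV}. Constant functions and the contributions of automorphism groups are Eisenstein, so they disappear on localizing at $\fm$. The identifications are Hecke equivariant, and compatible with degeneracy maps at other primes.

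\begin{enumerate}
\item[(R1)] Let $\TT$ be a localized Hecke algebra acting on $H$, and let $\rho\simeq\TT^2$ be its Galois representation. Then $H=\rho\otimes_\TT\cM$ for a $\TT$-module $\cM$. The $G_\Q$-maps $H\to\Tb$ are the maps $1\otimes\varphi$ with $\varphi\in\Hom(\cM/\fm\cM,\F)$.
\item[(R2)] For $q\mid dn$, Frobenius at $q$ acts by $\HU_q$ on $H/H^{I_q}$. If $q\mid n$, then $H/H^{I_q}\simeq\cO[Y(dq,n/q)]_\fm$.
\item[(R3)] Let $q\mid d$. Then $\Tor_q=H^{I_q}$, and Frobenius acts on it by $q\HU_q$. The dual graph at $q$ has edge set $Y(d/q,nq)$. Its vertices form two copies of $Y(d/q,n)$, exchanged by $\HU_q$, and the ends of an edge are given by $\beta_0,\beta_1$. The monodromy pairing identifies $\Tor_q$ with the quotient of $\cO[Y(d/q,nq)]_\fm$ by the images of $\beta_0^*$ and $\beta_1^*$. The cycles map onto $(\sigma_q-1)H$.
\item[(R4)] Let $n=1$ and let $q$ be inert. The points $x(p^j)$ reduce, $G$-equivariantly, to a compatible sequence of Gross points. If $q\nmid d$, these lie in the supersingular set $Y(dq,1)$, on which Frobenius acts by $\HU_q$. If $q\mid d$, they lie in one copy of $Y(d/q,1)$. In that case the Kummer cocycle of $x-x'$ sends $\sigma_q$ to the class of a path joining the two reductions, modulo cycles and up to a fixed unit.
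\end{enumerate}
Combining (R2) and (R3) gives Ribet's surjection
\[
r_{q,q'}\colon H(d,nqq')\longrightarrow\cO[Y(dq,nq')]_\fm\longrightarrow\Tor_{q'}\subset H(dqq',n),
\]
which kills the $I_q$-invariants.

A parametrization $\pi$ of discriminant $d$ is \emph{depleted} if $\pi\HU_r=0$ for $r\mid M$ and $\pi\HU_q=\pm\pi$ for $q\mid d$. A prime $q$ is \emph{scalar} if $G_{\Q_q}$ acts on $\Tb$ by scalars. By (R3), the line $L_q$ determines the sign of $\HU_q$, and if $q$ is not scalar the sign determines $L_q$. An \emph{auxiliary prime} is a prime $\ell\nmid pM$ in $\cP(K(\Tb))$. For such a prime $\ell\equiv-1\pmod p$, and $\Fr_\ell$ has eigenvalues $1$ and $-1$ on $\Tb$.

The next lemma follows the method of \cite{Rib,Hel}.

\begin{lemma}\label{lem:mult}
If no prime dividing $d$ is scalar, then a depleted parametrization of discriminant $d$ is determined up to a scalar by its lines $L_q$.
\end{lemma}
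\begin{proof}
For $d_1\mid d$ with $B_{d_1}$ indefinite, let $\mathcal W(d_1)$ be the space of $G_\Q$-maps $H(d_1,d/d_1)\to\Tb$ with the given eigenvalues for $\HT_p$ and for all $\HU_r$ with $r\mid Md$. We show by induction that $\dim\mathcal W(d_1)\le1$. For $d_1=1$, the map $\pi\mapsto\omega_\pi$ is injective by Lemma~\ref{lem:flat}, and the $q$-expansion principle applies.

Let $0\neq\pi\in\mathcal W(d_1qq')$. Since $q'$ is not scalar, (R2) and (R3) show that $\pi(\Tor_{q'})$ is non-zero and lies in $L_{q'}$. By (R1), the map $\pi\mapsto\pi\circ r_{q,q'}$ therefore embeds $\mathcal W(d_1qq')$ in $\mathcal W(d_1)\otimes\Hom(\Tb,\F)$. By (R2), $G_{\Q_q}$ acts on the image through a fixed character. Since $q$ is not scalar, the image has dimension at most $\dim\mathcal W(d_1)$.
\end{proof}

\subsection{Changing the discriminant}
For a parametrization $\pi$, put
\[
\delta(\pi)=\chi(\cB(\pi))-2\ord\loc_\fp\kappa(\pi).
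\]
We compute $\chi$ with one set $\Sigma$ containing all the finitely many primes that occur.

\begin{proposition}\label{prop:move}
Let $\pi$ be a depleted parametrization of discriminant $d$. Let $q$ and $e$ be as in one of the following cases.
\begin{enumerate}
\item[(a)] The prime $q$ divides $d$, the module $\Tb$ is unramified at $q$, and $e=d/q$.
\item[(b)] No prime dividing $d$ is scalar, $q\nmid d$ is auxiliary, and $e=dq$. An eigenline $L_q$ of $\Fr_q$ is given, such that $\kappa(\pi)(\Fr_q^2)\notin L_q\otimes Q$.
\end{enumerate}
Let $\ell\nmid dq$ be an auxiliary prime, and let $L_\ell$ be an eigenline of $\Fr_\ell$. Then there is a depleted parametrization $\pi'$ of discriminant $e\ell$, with line $L_{q'}$ at every $q'\mid e\ell$, such that $\delta(\pi')=\delta(\pi)$.
\end{proposition}
\begin{proof}
\emph{Step 1: passing to the definite algebra.} In $H^1(K_q,\Tb)$, the unramified subspace and $\cK_q(L_q)$ have the same dimension, and they meet in codimension one. Let $\cK$ be the one that occurs in $\cB(\pi)$, and let $\cK'$ be the other. Let $\partial\colon\cK\to\F$ have kernel $\cK\cap\cK'$. In case (a), $\partial$ is evaluation at $\sigma_q$. In case (b), it is evaluation at $\Fr_q^2$ modulo $L_q$. We claim that there is a non-zero eigenfunction $\psi\colon Y(e,1)\to\F$ such that, for conjugates $x,x'$ of the points $x(p^j)$,
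\begin{equation}\label{eq:psi}
\partial\,\pi(\text{Kummer class of }x-x')=\psi(x)-\psi(x').
\end{equation}

In case (a), $\pi|_{\Tor_q}$ is a non-zero function on the edges of the graph, by Proposition~\ref{prop:irr}(c). It kills cycles, because $\Tb$ is unramified at $q$. So it is the coboundary of a unique function on the vertices that is supported at $\fm$. As $\pi\HU_q=\pm\pi$, the restrictions of this function to the two copies of $Y(e,1)$ are $\psi$ and $\pm\psi$. Thus $\pi|_{\Tor_q}$ is, up to sign, a $q$-stabilization of $\psi$, and (R4) gives \eqref{eq:psi}.

In case (b), the left side of \eqref{eq:psi} extends to an eigenfunctional on supersingular divisors of degree zero, and this defines $\psi$. Its $\HU_q$-eigenvalue is the eigenvalue of $\Fr_q$ on $\Tb/L_q$. In both cases $\psi$ has the eigenvalues of $\pi$ away from $q$.

Put $\Theta=\partial\loc_q\kappa(\pi)\in\Lb$. By \eqref{eq:psi} and Lemma~\ref{lem:CV}, with $\epsilon=-\alpha^{-1}$ or $0$, we have $\Theta\ne0$. A compatible sequence of Gross points with our orientation at $M$ is unique up to $G$ and the involutions at the primes dividing $e$. Hence $\ord\Theta$ depends only on $\psi$.

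\emph{Step 2: construction of $\pi'$.} Since $\HT_\ell\psi=0$ and $\ell+1=0$ in $\F$, both functions $\psi\circ\beta_0\pm\psi\circ\beta_1$ on $Y(e,\ell)$ kill the images of $\beta_0^*$ and $\beta_1^*$. They are non-zero by Lemma~\ref{lem:stab}. By (R3) they are functionals on $\Tor_\ell\subset H(e\ell,1)$, with opposite signs for $\HU_\ell$.

Let $\rho^+\subset\rho$ be the eigenline of a Frobenius element at $\ell$ that lifts $L_\ell$. On one of the two eigenspaces $\rho\otimes\cM$ of $\HU_\ell$ in $H(e\ell,1)$, we have $\Tor_\ell=\rho^+\otimes\cM\simeq\cM$. The functional with this sign is thus a functional $\varphi$ on $\cM/\fm\cM$. Put $\pi'=1\otimes\varphi$. It has the eigenvalues of $\psi$ away from $\ell$, and $\pi'(\Tor_\ell)=L_\ell$.

\emph{Step 3: $\pi'(\Tor_{q'})\subset L_{q'}$ for $q'\mid e$.} In case (b), this follows from the signs of the $\HU_{q'}$. Assume (a). Let $\tilde\pi$ on $H(d,\ell)$ be an $\ell$-stabilization of $\pi$, and let $\tilde\pi'$ on $H(e\ell,q)$ be a $q$-stabilization of $\pi'$. Choose them so that $\tilde\pi|_{\Tor_q}$ and $\tilde\pi'|_{\Tor_\ell}$ are non-zero multiples of the same double stabilization of $\psi$ on $Y(e,q\ell)$. Put $H_1=H(e/q',q'q\ell)=\rho\otimes\cM_1$, and let $\TT$ be its Hecke algebra. Then $\tilde\pi\circ r_{q',q}$ and $\tilde\pi'\circ r_{q',\ell}$ have the same kernel in $H_1$.

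Choose a basis $v_1,v_2$ of $\rho$ such that $v_1$ lifts a generator of $L_{q'}$, and such that $v_2$ is not $I_{q'}$-invariant for any of the finitely many eigenforms that are new at $q'$. Over the $q'$-new quotient of $\TT[1/p]$, the invariant line is then spanned by $v_1+sv_2$ for some $s$. For any $H=\rho\otimes\cM$ of discriminant divisible by $q'$, we get
\[
\Tor_{q'}=\{v_1\otimes x+v_2\otimes sx:\ x\in\cM^\sharp\},\qquad\cM^\sharp=\{x\in\cM:\ sx\in\cM\}.
\]
So $1\otimes\varphi$ maps $\Tor_{q'}$ into $L_{q'}$ if and only if $\varphi(s\cM^\sharp)=0$. This condition holds for $\tilde\pi$.

Both $r=r_{q',q}$ and $r=r_{q',\ell}$ satisfy $r(v_1\otimes x)=-s\,r(v_2\otimes x)$. For the first map, this shows that $r(v_1\otimes x)\in\rho\otimes s\cM^\sharp$, which $\tilde\pi$ kills. Hence $\tilde\pi'$ kills $r_{q',\ell}(v_1\otimes\cM_1)$.

Now project to the eigenspace $\rho\otimes\cM'$ of $\HU_\ell$ in $H(e\ell,q)$ with the sign chosen in Step 2. Identify its $\Tor_\ell$ with $\cM'$, write $\tilde\pi'=1\otimes\tilde\varphi$, and put $\cN=r_{q',\ell}(v_2\otimes\cM_1)$. We have shown that
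\[
\cM'=\cN+s\cN,\qquad\cN\subset\cM'^\sharp,\qquad\tilde\varphi(s\cN)=0 .
\]
We claim that $\cN=\cM'^\sharp$. The module $\cM'^\sharp\simeq\Tor_{q'}$ is the image of $r_{\ell,q'}$, which after projection kills $\rho^+\otimes\cM_1$. So $\cM'^\sharp$, like $\cN$, is a torsion-free quotient of $\cM_1$ that spans $\cM'[1/p]$. By Jacquet--Langlands, both are isomorphic to the image of $\cM_1$ in the part of $\cM_1[1/p]$ that is new at $q'$ and $\ell$, with the chosen sign at $\ell$. Thus there is a $\TT$-linear automorphism $u$ of $\cM'[1/p]$ with $u\cN=\cM'^\sharp$. Since
\[
u\cM'=\cM'^\sharp+s\cM'^\sharp\subset\cM',
\]
the determinant of $u$ over $\cO[1/p]$ is integral. Together with $u\cN\supset\cN$, this forces $u\cN=\cN$, which is the claim.

It follows that $\tilde\pi'(\Tor_{q'})\subset L_{q'}$. By (R3), the map $\pi'|_{\Tor_{q'}}$ modulo $L_{q'}$ is a function on a class set, and its $q$-stabilization vanishes. By Lemma~\ref{lem:stab} this function is constant. It is therefore zero, since $\fm$ is not Eisenstein.

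\emph{Step 4: comparison of indices.} We describe a family of local subspaces by its components at $(\fp,\fp^c,q)$, the others being those of $\cB(\pi)$. Write $*$ for the whole space, and omit $\otimes Q$. Put
\[
\cB=\cB(\pi)=(0,*,\cK),\qquad\mathcal E=(\cF_\fp,*,\cK\cap\cK'),\qquad\mathcal D=(\cF_\fp,\cF_{\fp^c},\cK').
\]
The lines $\cF_\fp$ and $\cF_{\fp^c}$ annihilate each other, by Proposition~\ref{prop:koly}. At inert primes, the unramified subspaces and the subspaces $\cK_{q'}(L_{q'})$ are their own annihilators. Hence $\mathcal E^\perp=(0,\cF_{\fp^c},\cK+\cK')$.

Suppose that a family $\mathcal H$ has $\chi(\mathcal H)<\infty$, and that $\mathbf G\cap\mathcal H$ is free of rank one on $\kappa_0$. Let $\mathcal H'\subset\mathcal H$ be the kernel of a linear form $l$ that maps $\mathbf P\cap\mathcal H$ onto $\Lb$. Then $\chi(\mathcal H')=\chi(\mathcal H)+\ord l(\kappa_0)$.

Put $a=\ord\loc_\fp\kappa(\pi)$. Since $\Sel_\cB=0$, the observation applies to $\mathcal H=(\cF_\fp,*,\cK)$, which contains $\cB$, $\mathcal E$ and $\kappa(\pi)$. It gives
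\[
\chi(\cB)-a=\chi(\mathcal E)-\ord\Theta .
\]
The pairing on $\mathbf P$ is perfect and $\mathbf G=\mathbf G^\perp$, so $\chi(\mathcal E^\perp)=\chi(\mathcal E)<\infty$. The observation now applies to $\mathcal H=(\cF_\fp,\cF_{\fp^c},\cK+\cK')$, which contains $\mathcal E^\perp$, $\mathcal D$ and $\kappa(\pi)$. It gives
\[
\chi(\mathcal E^\perp)-a=\chi(\mathcal D)-\ord\Theta .
\]
Adding, we get $\delta(\pi)=\chi(\mathcal D)-2\ord\Theta$.

Finally, apply Steps 1 and 4 to $\pi'$ and the prime $\ell$, which is a case of type (a). By Step 2 we recover $\psi$, up to a scalar. By Step 3 and Proposition~\ref{prop:irr}(a) we recover $\mathcal D$. Hence $\delta(\pi')=\delta(\pi)$.
\end{proof}

\begin{theorem}\label{thm:delta}
Any two depleted parametrizations $\pi_1,\pi_2$ satisfy $\delta(\pi_1)=\delta(\pi_2)$, for $\Sigma$ large enough.
\end{theorem}
\begin{proof}
Let $d_1,d_2$ be the discriminants, and let $d_0$ be the product of the inert primes at which $\Tb$ is ramified. Then $d_0\mid d_i$. Let $s_i$ be the number of primes dividing $d_i/d_0$. We have $s_1\equiv s_2\pmod2$, and we may assume that $s_1\le s_2$. All auxiliary primes below are chosen prime to $d_1d_2$.

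Apply Proposition~\ref{prop:move}(a) to $\pi_1$ a total of $s_1$ times, replacing each prime of $d_1/d_0$ by an auxiliary prime. No prime of the new discriminant is scalar. Then apply case (b) a total of $(s_2-s_1)/2$ times. A suitable $q$ and $L_q$ exist each time, by Lemma~\ref{lem:cheb}(a). We reach a depleted parametrization of discriminant $d_0\ell_1\cdots\ell_{s_2}$.

Next apply case (a) to $\pi_2$ a total of $s_2$ times, using these same primes $\ell_j$ and the same lines. At the primes dividing $d_0$, the lines are the inertia invariants. By Lemma~\ref{lem:mult} the two results are proportional, so they have the same $\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}\label{ss:C}
The $\mu$-invariants vanish by Theorems~\ref{A} and~\ref{B}. Put $M=(N_1^+N_2^+)^2$. Let $\check\pi_i$ be the composite of $\pi_{f_i}$ with the combination $\prod_{r\mid M}P_r(r^{-1}\beta_1)$ of degeneracy maps from level $M$ to level $N_i^+$. Here the $r$-th factor uses the Euler polynomial of $f_i$ and the degeneracy maps at $r$. Let $\check\omega_i$ be the corresponding pull-back of $\omega_{f_i}$. This operation removes the Euler factors at the primes dividing $M$, so $\check\pi_i\HU_r=0$ for $r\mid M$.

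On CM points, $\beta_1$ at $r$ is translation by a prime $w$ of $K$ above $r$. So $\cL(\check\omega_i)$ is the product of $\cL(\omega_{f_i})$ and one factor $\cP_w(f_i)$ for each $r\mid M$. These factors are non-zero modulo $\varpi$, and $\iota$ exchanges $\cP_w$ and $\cP_{\bar w}$. Hence $\check\omega_i$ is non-zero modulo $\varpi$, and
\begin{equation}\label{eq:dep}
2\lambda(\cL(\check\omega_i))=2\lambda(\LB(f_i))+c(f_i).
\end{equation}

Suppose that $N_1^-=N_2^-=1$. Then $\check\omega_1$ and $\check\omega_2$ are proportional modulo $\varpi$, by the $q$-expansion principle. Also (Tor) holds. The identity of Theorem~\ref{C} follows from \eqref{eq:dep} and Theorem~\ref{A}.

Suppose that $\Tb$ is irreducible. The reduction $\pi_i$ of $\check\pi_i$ is a depleted parametrization of discriminant $N_i^-$. We have $\cB(\pi_i)=\cB(T_i)$, and $\omega_{\pi_i}$ is a non-zero multiple of $\check\omega_i$ modulo $\varpi$. Take $\Sigma$ as in Theorem~\ref{thm:delta}, its split primes being those that divide $pM$. By Lemma~\ref{lem:lambda}, Proposition~\ref{prop:irr}(b) and \eqref{eq:dep}, the integer
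\[
\lambda(\fX(T_i))-2\lambda(\LB(f_i))-\delta(\pi_i)
\]
does not depend on $i$. Theorem~\ref{thm:delta} now gives the identity.

Under (Tor), subtracting this identity from the formula of Theorem~\ref{A} gives the formula for the analytic $\lambda$-invariants. Finally, suppose that \eqref{IMC} holds for $f_1$ after inverting $p$. Then, for both forms, the two sides of \eqref{IMC} have $\mu=0$ and equal $\lambda$-invariants. An inclusion after inverting $p$ is therefore an equality of ideals of $R[[\Gamma]]$.\qed

\end{document}
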